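\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf g}
\newcommand{\h}{\mf h}
\newcommand{\gl}{\mf{gl}}
\newcommand{\osp}{\mf{osp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\bM}{\mathbb M}
\newcommand{\z}{\mathbf z}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\w}{\widetilde}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\hc}{hc}
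\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\End}{End}

\title{\Large\bf Cyclicity and simple spectrum of Gaudin algebras on unitarizable modules over classical Lie (super)algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a general linear or ortho-symplectic Lie (super)algebra. Cheong and Lam proved that, for generic points, the quadratic Gaudin Hamiltonians are diagonalizable on tensor products of unitarizable $\g$-modules from certain integral families. For these families, any diagonal twist and any distinct points, we show that the whole Gaudin algebra acts on each singular weight space cyclically and as a Frobenius algebra. Its spectrum is simple for all real parameters. There is one explicit exceptional case, and it cannot be removed: for $\mf{sp}(2n)$ we find a two-dimensional singular weight space on which the Gaudin algebra acts by scalars. We also treat non-integral highest weights. This proves the cyclicity and simple spectrum conjecture of Cheong and Lam for $\gl(n)$ and $\mf{sp}(2n)$ with regular twist, and a large part of it for $\mf{so}(2n)$.
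\end{abstract}

\section{Introduction}

Let $\g$ be a Lie (super)algebra with Casimir tensor $\Omega$, and let $\z=(z_1,\dots,z_\ell)$ be distinct complex numbers. The Gaudin model \cite{G} is defined by the commuting operators
$$H^i=\sum_{j\ne i}\frac{\Omega^{(ij)}}{z_i-z_j}$$
on a tensor product $R=L_1\otimes\cdots\otimes L_\ell$ of $\g$-modules. Feigin, Frenkel and Reshetikhin \cite{FFR} embedded them in a larger commutative algebra, the Gaudin algebra. Its twisted version $\cA^\mu(\z)$ depends on an element $\mu$ of the Cartan subalgebra and commutes with the centralizer $\g^\mu$ \cite{FFT,Ry06}. It therefore acts on the space $R^{\rm sing}_\nu$ of $\g^\mu$-singular vectors of weight $\nu$. This is the usual singular weight space if $\mu=0$, and the whole weight space if $\mu$ is regular.

A basic question is whether $\cA^\mu(\z)$ separates its eigenvectors in $R^{\rm sing}_\nu$. For finite-dimensional modules over a simple Lie algebra, the action is cyclic for all $\z$ and has simple spectrum for real parameters. See \cite{MTV} for $\gl(n)$, \cite{FFRy} for regular $\mu$, \cite{Ry20} for $\mu=0$, \cite{HKRW} for general $\mu$, and \cite{Lu} for the Frobenius property.

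For infinite-dimensional modules and for superalgebras less is known. Cheong and Lam \cite{CL1} used super duality to diagonalize the $H^i$, for generic $\z$, on certain integral unitarizable modules over $\gl(m|n)$, $\osp(2m|2n)$ and $\mf{spo}(2m|2n)$. For $\gl(m|n)$ and $\mu=0$, cyclicity, the Frobenius property and generic simple spectrum were proved in \cite{CL2} for polynomial modules. Cao, Cheong and Lam \cite{CCL} extended this to the unitarizable modules attached to generalized partitions. For $\gl(n)$, $\mf{sp}(2n)$ and $\mf{so}(2n)$, diagonalizability for real parameters is proved in \cite{CL3}. There it is conjectured that the weight spaces of any tensor product of unitarizable highest weight modules are cyclic, with generically simple spectrum \cite[Conjecture 1.3]{CL3}. (The twist in the conjecture has pairwise distinct parameters; we read this as regularity of $\mu$.) The conjecture is verified in \cite{CL3} for $\gl(n)$-modules of depth one.

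In view of these results, one would like the following to hold for all unitarizable highest weight modules and all $\mu$, $\nu$.
\begin{quote}
$(*)$ For all distinct $z_1,\dots,z_\ell$, the $\cA^\mu(\z)$-module $R^{\rm sing}_\nu$ is cyclic, and the image of $\cA^\mu(\z)$ on it is a Frobenius algebra. If $\z$ and $\mu$ are real, this algebra is diagonalizable with simple spectrum.
\end{quote}

Our first result concerns \emph{integral} modules (Definition \ref{def-tame}). They include all modules of \cite{CL1} and \cite{CCL}, and their analogues for $\osp(2m+1|2n)$. It excludes one case, which we call \emph{self-associate} (Definition \ref{def-sa}). That case arises only for $\osp(2m|2n)$, $m\ge0$, and only if $\mu$ is a singular matrix.

\begin{thm}[Theorem \ref{main}]\label{thmA}
Let $\g$ be $\gl(m|n)$ or $\osp(M|2n)$, let the $L_j$ be integral unitarizable modules, and let $\mu$ be arbitrary. Then $(*)$ holds outside the self-associate case. In that case the joint eigenspaces have dimension at most two for real $\z$ and $\mu$.
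\end{thm}

The exception is needed, so $(*)$ is false in general, even for Lie algebras.

\begin{thm}[Theorem \ref{counter}]\label{thmB}
For $n\ge2$ there is a unitarizable highest weight $\mf{sp}(2n)$-module $L$ such that $L\otimes L$ has a two-dimensional singular weight space on which $\cA^0(z_1,z_2)$ acts by scalars for all $z_1\neq z_2$.
\end{thm}

Unitarizable highest weights also come in continuous families. We prove the following for them.

\begin{thm}[Corollaries \ref{cor-reg} and \ref{cor-sp}]\label{thmC}
Let the $L_j$ be arbitrary unitarizable highest weight modules over $\gl(n)$, $\mf{sp}(2n)$ or $\osp(1|2n)$. Then $(*)$ holds for every regular $\mu$. For $\mf{sp}(2n)$ it also holds for $\mu=0$ outside the self-associate case.
\end{thm}

\begin{rem}
Corollary \ref{cor-reg} applies to the other classical Lie (super)algebras as well, but it omits the highest weights listed in Proposition \ref{prop-unit}. We do not settle those weights, nor arbitrary $\mu$ for non-integral modules. In particular, the conjecture of \cite{CL3} is proved for $\gl(n)$ and $\mf{sp}(2n)$ but only in part for $\mf{so}(2n)$; see Remark \ref{rem-open}.
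\end{rem}

As in \cite{CL1,CL2,CCL}, we pass from $\g$ through a larger superalgebra $\w\g$ to a Lie algebra $\g'$. In \cite{CL2,CCL} the higher Hamiltonians are compared by means of Berezinians. We use instead a parabolic Harish-Chandra homomorphism, which works in all types, and the Segal--Sugawara vectors of Molev--Ragoucy \cite{MR} and Molev--Nurcombe \cite{MN}. For non-integral weights the $\g'$-modules are infinite-dimensional, and we extend to them the cyclicity theorem of \cite{FFRy}, by the method of Frenkel and Gaitsgory \cite{FG}.

Section \ref{pre} contains background and the Harish-Chandra homomorphism. Section \ref{unit} describes the unitarizable modules. Section \ref{transfer} compares the Gaudin algebras of $\g$ and $\g'$, and Section \ref{even} proves cyclicity for $\g'$. The main theorems are proved in Section \ref{final}.

\medskip
\noindent{\bf Notations.} The ground field is $\C$, and $\Z_+$ is the set of non-negative integers. For a Lie superalgebra $\mf k$ we write $x[r]=x\otimes t^r$ and $\mf k_{<0}=t^{-1}\mf k[t^{-1}]$. We do not distinguish a module from its parity shift.

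\section{Preliminaries}\label{pre}

\subsection{Classical Lie (super)algebras}

Let $V=V_-\oplus V_0\oplus V_+$ be a superspace with $V_0$ purely even and $V_+\ne0$. Fix a homogeneous basis $v_1,\dots,v_N$ running through $V_-$, $V_0$, $V_+$ in this order. In type $\mf a$, let $\g=\gl(V)$.

In the other types $\dim V_-=\dim V_+$, and $V$ carries an even bilinear form with $(v_i|v_j)=0$ for $i+j\ne N+1$ and $(v_i|v_{N+1-i})=1$ for $2i>N$. The form is skew-supersymmetric in type $\mf c$. It is supersymmetric in types $\mf b$ and $\mf d$, where $\dim V_0$ is odd and even, respectively. Here $\g$ is the subalgebra of $\gl(V)$ preserving the form. For purely odd $V$ we get $\mf{so}(2n)$ in type $\mf c$ and $\mf{sp}(2n)$ in type $\mf d$.

Let $\h$ and $\mf n$ consist of the diagonal and the strictly upper triangular matrices in $\g$. Let $\g=\mf u^-\oplus\mf l\oplus\mf u$ be the block triangular decomposition defined by $V_-,V_0,V_+$. We identify $\g$ with $\g^*$ by the form $\str(xy)$.

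We call $T=V_+$ the \emph{tail}. In type $\mf a$ there is a second tail $V_-^*$, and anything said about $T$, or about a partition or number attached to it, applies to each nonzero tail. Then $\mf l=\g(V_0)\oplus\gl(T)$, and $\mf u^-$ is a polynomial $\gl(T)$-module.

\subsection{Highest weight modules and super duality}

Polynomial $\gl(T)$-modules are semisimple, and the simple ones are the nonzero Schur modules $S_\la(T)$. If $T_1\subseteq T$ is a coordinate subspace, the weight spaces of $S_\la(T)$ with weights supported on $T_1$ add up to $S_\la(T_1)$. If $T$ is odd of dimension $n$, then $S_\la(T)\neq0$ exactly when $\la_1\le n$. See \cite[Chapter 3]{CW}.

A \emph{datum} $(F,\la,d)$ consists of a finite-dimensional irreducible $\g(V_0)$-module $F$ with real highest weight, a partition $\la$ with $S_\la(T)\ne0$, and $d\in\R$. Let $\gl(T)$ act on $\C_{-d}$ by $-d\str$. We denote by $L=L(F,\la,d)$ the irreducible quotient of
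$${\rm Ind}_{\mf l+\mf u}^{\g}\big(F\otimes S_\la(T)\otimes\C_{-d}\big).$$
The $\gl(T)$-module $L\otimes\C_d$ is polynomial.

Let $T'$ be a purely even space of dimension at least two more than the length of $\la$, and let $\w T=T\oplus T'$. Replacing $T$ by $T'$ or $\w T$ gives a Lie algebra $\g'$ and a Lie superalgebra $\w\g$ of the same type as $\g$. Objects attached to them carry a prime or a tilde. In particular, a datum defines modules $L'$ and $\w L$. The next lemma is the part of super duality \cite{CLW} that we need.

\begin{lem}\label{lem-trunc}
Grade $\w L$ by polynomial degree in the directions of $T'$. Its part of degree zero is the $\g$-module $L$. The same holds with $T,\g,L$ and $T',\g',L'$ interchanged.
\end{lem}

\begin{proof}
The grading of $\w L$ is non-negative. It is compatible with a grading of $\w\g$ whose part of degree zero is $\g\oplus\gl(T')$. On the part $\w L^0$ of degree zero, $\gl(T')$ acts by a character. If $0\ne y\in\w L^0$, then $U(\w\g)y=\w L$, and the PBW theorem gives $U(\g)y=\w L^0$. So $\w L^0$ is irreducible. It contains $F\otimes S_\la(T)\otimes\C_{-d}$, which is killed by $\mf u$. Hence $\w L^0\cong L$. The second statement is proved in the same way.
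\end{proof}

\subsection{Feigin--Frenkel centers}

Let $\mf k$ be one of the above algebras. Identify $U(\mf k_{<0})$ with the vacuum module at the critical level, which is given by minus one half of the Killing form. The \emph{Feigin--Frenkel center}
$$\mf z(\mf k)=\{S\in U(\mf k_{<0})\mid \mf k[t]S=0\}$$
is a commutative subalgebra of $U(\mf k_{<0})$. It is graded by $\deg x[-r]=r$ and stable under the derivation $D:x[-r]\mapsto r\,x[-r-1]$. If $S$ is homogeneous of degree $p$, its PBW symbol of order $p$ involves only the $x[-1]$. We regard this symbol as an element of $S^p(\mf k)$ and call it the \emph{leading part} of $S$. We use two known facts.
\begin{enumerate}[(F1)]
\item Let $\mf k$ be a reductive Lie algebra. Every homogeneous invariant is the leading part of an element of $\mf z(\mf k)$. If the leading parts of $Y_1,\dots,Y_r\in\mf z(\mf k)$ freely generate $S(\mf k)^{\mf k}$, then the $D^iY_j$ freely generate $\mf z(\mf k)$ \cite{FF,Fr}. For $\mf k=\mf{so}(2e)$, the Pfaffian $\Pf$ of the matrix of the generators $x[-1]$ lies in $\mf z(\mf k)$ \cite{Mo}.
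\item For every $p\ge1$ (even, in types $\mf{b,c,d}$) there is a homogeneous $S_p\in\mf z(\w\g)$ with leading part $\str x^p$. See \cite{MR} for type $\mf a$ and \cite{MN} for the other types. The vectors of \cite{MN} have the complete symmetric functions as leading parts, and Newton's identities give the $S_p$.
\end{enumerate}

Write the Casimir tensor of $\mf k$ as $\sum_a x^a\otimes x_a$, and put
$$Q_m=\sum_a\sum_{r=1}^{m-1}x^a[-r]\,x_a[r-m]\qquad(m\ge2).$$
For Lie algebras, Rybnikov \cite{Ry08} showed that $\mf z(\mf k)$ is the centralizer of $Q_2$. The following weaker statement holds for superalgebras too.

\begin{lem}\label{lem-cent}
The algebra $\mf z(\mf k)$ is the centralizer of $\{Q_m\}_{m\ge2}$ in $U(\mf k_{<0})$.
\end{lem}

\begin{proof}
At the critical level the Sugawara operator $\sum_a\sum_{r\in\Z}{:}x^a[r]x_a[-m-r]{:}$ commutes with the affine algebra. It sends $1$ to $Q_m$, so it sends $S$ to $SQ_m$. Expanding the normally ordered sum gives
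$$SQ_m-Q_mS=2\sum_a\sum_{r\ge0}x^a[-m-r]\,\big(x_a[r]S\big).$$
Thus elements of $\mf z(\mf k)$ commute with all $Q_m$. Conversely, take $m>\deg S$. No $x^a[-m-r]$ occurs in any of the vectors $x_b[r']S$. By the PBW theorem, the right side vanishes only if all these vectors vanish.
\end{proof}

Let $\mf t$ be the diagonal subalgebra of $\gl(T')$. Order the basis of $\w V$ so that the directions of $T'$ are outermost. Then $\g\oplus\mf t$ is the Levi factor of a standard parabolic subalgebra of $\w\g$, with nilradical $\mf r$, say. Projection along the left ideal generated by $\mf r_{<0}$ is an algebra homomorphism
$$\hc:U(\w\g_{<0})^{\mf t}\longrightarrow U(\g_{<0})\otimes U(\mf t_{<0}).$$
It commutes with $D$ and restricts leading parts to $\g\oplus\mf t$. Interchanging $T$ and $T'$ gives $\mf t'\subseteq\gl(T)$ and a homomorphism $\hc'$ for $\g'\oplus\mf t'$.

\begin{lem}\label{lem-hc}
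We have $\hc(\mf z(\w\g))\subseteq\mf z(\g)\otimes U(\mf t_{<0})$, and likewise for $\hc'$.
\end{lem}

\begin{proof}
The image of $\w Q_m$ is $Q_m+Q_m^{\mf t}+c_m[-m]$, where $c_m$ is central in $\g\oplus\mf t$. The last two terms are central in $U(\g_{<0})\otimes U(\mf t_{<0})$. So $\hc(S)$ commutes with every $Q_m$ when $S\in\mf z(\w\g)$. Apply Lemma \ref{lem-cent}.
\end{proof}

In type $\mf d$ we have $\g'=\mf{so}(2e)$ for some $e$. Let $\sigma$ be conjugation by the reflection that exchanges the two middle basis vectors of $V'$. It is an automorphism of both $\g'$ and $\w\g$, it commutes with $\hc'$, and $\sigma(\Pf)=-\Pf$. By averaging, we assume that $\sigma(S_p)=S_p$.

\begin{lem}\label{lem-gen}
Let $\mf z^\circ$ be the subalgebra of $\mf z(\g')\otimes U(\mf t'_{<0})$ generated by $\mf t'_{<0}$ and all $D^i\hc'(S_p)$.
\begin{enumerate}[\normalfont(i)]
\item In types $\mf{a,b,c}$, it is the whole algebra.
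\item In type $\mf d$, it consists of $\sigma$-invariants and contains $\Pf^2$. Together with the $D^i\Pf$ it generates the whole algebra.
\item If $\g=\mf{sp}(2n)$ and $V$ is purely odd, then $\mf t_{<0}$ and the $D^i\hc(S_p)$ generate $\mf z(\g)\otimes U(\mf t_{<0})$.
\end{enumerate}
\end{lem}

\begin{proof}
The leading part of $\hc'(S_p)$ is $\tr_{V'}x^p$ plus a polynomial in $\mf t'$. The traces of powers generate the invariants of a classical Lie algebra, except that the Pfaffian must be added for $\mf{so}(2e)$. So (F1) gives everything except $\Pf^2\in\mf z^\circ$.

The determinant is a polynomial in the traces of powers. Hence some $Y\in\mf z^\circ$ of degree $2e$ has the same leading part as $\Pf^2$. Expand $Y-\Pf^2$ in the free generators, namely the derivatives of $\mf t'[-1]$, of $\hc'(S_2),\dots,\hc'(S_{2e-2})$ and of $\Pf$. By $\sigma$-invariance each monomial has an even number of factors $D^i\Pf$. For degree reasons the only monomial having any is $\Pf^2$. Its coefficient is zero, since $Y-\Pf^2$ has zero leading part. Thus $Y-\Pf^2\in\mf z^\circ$.
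\end{proof}

\section{Unitarizable $\g$-modules}\label{unit}

\subsection{$*$-structures}

Put $s_i=-1$ if $v_i$ is an odd vector of $V_-$, and $s_i=1$ otherwise. The rule $E_{ij}\mapsto s_is_jE_{ji}$ preserves $\g$. It extends to a linear anti-involution $\tau$ and an anti-linear anti-involution $\omega$ of $U(\g)$. A module is \emph{unitarizable} if it has a positive definite Hermitian form that is contravariant for $\omega$. Tensor products of unitarizable modules are unitarizable.

Up to reversing the parity of $V$, this gives the $*$-structures of \cite{CL1,CL3,CCL}. For odd $T$, the corresponding real forms are $\mf u(p,q|m)$, $\osp(M|2n;\R)$ and $\osp(2n^*|2m)$. They include $\mf u(p,q)$, $\mf{sp}(2n,\R)$ and $\mf{so}^*(2n)$.

Let $\tau$ and $\omega$ act on $U(\g_{<0})$ coefficientwise. They fix each $Q_m$, as does the antipode. By Lemma \ref{lem-cent}, all three preserve $\mf z(\g)$.

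\subsection{Integral and tame modules}

Given a datum, let $\La$ be the highest weight of $L'$. Let $I(\La)$ be the set of simple roots $\alpha$ of $\g'$ with $\langle\La,\alpha^\vee\rangle\in\Z_+$. It contains the simple roots of $\mf l'$. There are at most two other simple roots. We call them \emph{bridges} and write $a_\alpha=\langle\La,\alpha^\vee\rangle$ for a bridge $\alpha$.

\begin{defn}\label{def-tame}
The datum, and the module $L$, are \emph{integral} if $\La$ is dominant integral. They are \emph{tame} if $\langle\La,\beta^\vee\rangle\notin\Z$ for every root $\beta$ outside the span of $I(\La)$.
\end{defn}

Integral data are tame, and neither notion depends on $\dim T'$. If $V_0=0$ there is at most one bridge, and
\begin{equation}\label{eq-a}
a_\alpha=d_++d_--\la^+_1-\la^-_1,\qquad a_\alpha=d-\la_1,\qquad a_\alpha=2d-\la_1-\la_2
\end{equation}
in types $\mf a$ (with two tails), $\mf c$ and $\mf d$, respectively. So the polynomial modules and the modules of type I in \cite[Section 3]{CL1} are integral, with $T=\C^{m|n}$. The modules of type II there, and the modules of \cite{CCL}, become integral when the parity of $V$ is reversed. This transposes the partitions and exchanges types $\mf c$ and $\mf d$.

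\begin{prop}\label{prop-unit}
Let $T$ be odd of dimension $n$. Every unitarizable irreducible highest weight module is of the form $L(F,\la,d)$ with $\la_1<n$. This datum is tame, except in the following cases.
\begin{enumerate}[\normalfont(i)]
\item There are two bridges $\alpha,\beta$, with $a_\alpha,a_\beta\notin\Z$ and $a_\alpha+a_\beta\in\Z$.
\item $\g$ has type $\mf c$, or has type $\mf b$ or $\mf d$ with $\dim V_0\ge3$, and $a_\alpha\in\frac12+\Z$.
\item $\g$ has type $\mf c$, $V_0=0$, $\la_1=n-1$, and $d$ is an integer smaller than $n-1$.
\end{enumerate}
Moreover, if $\g$ has type $\mf d$ and $V_0=0$, then $d\ge0$, and $2d>n-1$ unless the datum is integral.
\end{prop}

\begin{proof}
The form of $\mf l$ defined by $\omega$ is compact, so the highest weight vector generates a finite-dimensional $\mf l$-module. Taking $d$ to be the smallest coordinate of its highest weight on $T$ gives the first claim.

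We now use a version of Parthasarathy's inequality. For a real root vector $X\in\mf u$, our signs give $\str(X\tau(X))>0$. Normalize this number to be $1$, and put $\Delta=\sum_X\tau(X)X$, the sum being over the roots of $\mf u$. Then $\Delta$ commutes with $\mf l$ and is positive semi-definite on $L$. The analogous operator $\w\Delta$ commutes with $\w{\mf l}$ and restricts to $\Delta$ on $L$ and to $\Delta'$ on $L'$.

Let $\alpha$ be a bridge and $v$ the highest weight vector of $L'$. Suppose that $f_\alpha^jv\ne0$ for some $j\ge1$. This is a highest weight vector for $\mf l'$, and it generates a module $F_1\otimes S_\kappa(T')\otimes\C_{-d}$. Here $\kappa_1=\la_1+2j$ in type $\mf c$ with $V_0=0$, and $\kappa_1\le\la_1+j$ otherwise. The operator $\Delta'$ acts on this module by a positive multiple of $j(a_\alpha-j+1)$. If $\kappa_1\le n$, then by Lemma \ref{lem-trunc} this eigenvalue occurs on $L$. Hence $a_\alpha\ge j-1$.

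Taking $j=1$, we get $a_\alpha\ge0$, unless $\g$ has type $\mf c$, $V_0=0$ and $\la_1=n-1$. So outside (iii), a bridge with $a_\alpha\in\Z$ lies in $I(\La)$.

Modulo $\Z$, the number $\langle\La,\beta^\vee\rangle$ for a root $\beta$ of $\mf u'$ is determined by the coefficients of the bridges in $\beta^\vee$. If there are two bridges, these coefficients are $0$ or $1$. If there is one, the coefficient is $1$ or $2$, and $2$ occurs exactly for the algebras in (ii). This gives the list.

Finally, let $\g$ have type $\mf d$ with $V_0=0$. Then $a_\alpha\geq0$ gives $d\ge0$. If $a_\alpha\notin\Z$, all $f_\alpha^jv$ are nonzero, and $j=n-\la_1$ gives $2d>n-1$ by \eqref{eq-a}.
\end{proof}

\section{Gaudin algebras on modules over $\w\g$, $\g$ and $\g'$}\label{transfer}

Fix distinct $z_1,\dots,z_\ell\in\C$, where $\ell\ge1$. For an even element $\chi\in\g$, define a homomorphism $\Psi^\chi_u:U(\g_{<0})\to U(\g)^{\otimes\ell}$ by
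$$\Psi^\chi_u(x[-r])=\sum_{j=1}^\ell\frac{x^{(j)}}{(u-z_j)^r}+\delta_{r,1}\str(\chi x).$$
The \emph{Gaudin algebra} $\cA^\chi(\z)$ is generated by the $\Psi^\chi_u(S)$ with $S\in\mf z(\g)$ and $u\ne z_1,\dots,z_\ell$. It is commutative and commutes with the diagonal action of $\g^\chi$; see \cite{FFT,Ry06}, and \cite{MR,MNR} for superalgebras. It contains all Laurent coefficients of the rational functions $\Psi_u^\chi(S)$, and $\Psi^\chi_u(DS)=-\partial_u\Psi^\chi_u(S)$. The $H^i$ are proportional to the residues of $\Psi^0_u(Q_2)$.

Let $L_j=L(F_j,\la_j,d_j)$, $R=L_1\otimes\cdots\otimes L_\ell$ and $d=\sum_jd_j$. Let $\mu\in\h$, and let
$$E=R^{\rm sing}_\nu=\{y\in R_\nu\mid(\mf n\cap\g^\mu)y=0\}$$
be nonzero. Decompose $T=\bigoplus_aT_a$ into eigenspaces of $\mu$. On $\bigoplus_a\gl(T_a)$, the weight $\nu$ is the highest weight of $\bigotimes_aS_{\kappa^a}(T_a)\otimes\C_{-d}$ for some partitions $\kappa^a$.

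Choose $T'=\bigoplus_aT'_a$ with $T'_a\neq0$ and $S_{\kappa^a}(T'_a)\ne0$ for all $a$. Extend $\mu$ to $\w\mu$ by giving $T'_a$ the same eigenvalue as $T_a$, and let $\mu'$ be the restriction to $V'$. Let $\nu'$ be the weight of $\g'$ that agrees with $\nu$ on $\h\cap\g(V_0)$ and is the highest weight of $\bigotimes_aS_{\kappa^a}(T'_a)\otimes\C_{-d}$ on the tail. Let $E'$ be the space of $(\g')^{\mu'}$-singular vectors of weight $\nu'$ in $R'$.

Denote by $B\subseteq\End E$ and $B'\subseteq\End E'$ the images of the Gaudin algebras of $\g$ and $\g'$. In type $\mf d$, let $P(u)$ be the action of $\Psi^{\mu'}_u(\Pf)$ on $E'$.

\begin{prop}\label{prop-transfer}
There is an identification $E=E'$ under which the contravariant Hermitian forms agree up to a nonzero scalar, and there is a subalgebra $B^\circ\subseteq B\cap B'$ with the following properties.
\begin{enumerate}[\normalfont(i)]
\item In types $\mf{a,b,c}$, we have $B^\circ=B'$.
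\item In type $\mf d$, the algebra $B'$ is generated by $B^\circ$ and the values of $P(u)$, and $P(u)^2\in B^\circ\otimes\C(u)$. Moreover, $B^\circ$ is generated by images of $\sigma$-invariant elements of $\mf z(\g')$.
\item If $\g=\mf{sp}(2n)$ and $V$ is purely odd, then $B^\circ=B$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\w Y\subseteq\w R$ consist of the vectors that are killed by $\w{\mf u}\cap\w\g^{\w\mu}$ and by $\mf n\cap\g(V_0)^\mu$, and that have weight $\nu$ for $\h\cap\g(V_0)$. Define $Y\subseteq R$ and $Y'\subseteq R'$ in the same way. By Lemma \ref{lem-trunc}, $R$ is the part of $\w R$ of degree zero in the directions of $T'$. A root vector of $\w{\mf u}$ outside $\mf u$ lowers this degree, so it kills $R$. Hence $Y=\w Y\cap R$, and similarly $Y'=\w Y\cap R'$.

The space $\w Y\otimes\C_d$ is a polynomial module over $\bigoplus_a\gl(\w T_a)$. Let $\w E\otimes\w W$ be its isotypic component of type $\w W=\bigotimes_aS_{\kappa^a}(\w T_a)$. Let $y,y'\in\w W$ be the highest weight vectors of $\bigotimes_aS_{\kappa^a}(T_a)$ and $\bigotimes_aS_{\kappa^a}(T'_a)$. Then
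$$E=\w E\otimes y,\qquad E'=\w E\otimes y',$$
which gives the identification.

The contravariant form of $\w R$ restricts to nonzero multiples of the forms of $R$ and $R'$. On $\w E\otimes\w W$ it is the product of a form on $\w E$ and the non-degenerate contravariant form of $\w W$. The vectors $y$ and $y'$ span their weight spaces in $\w W$, so they are not isotropic. This proves the claim on forms.

The Gaudin algebra of $\w\g$ commutes with $\w\g^{\w\mu}$, so it acts on $\w E$. Let $B^\circ$ be generated by the operators $\Psi^{\w\mu}_u(S_p)$ on $\w E$. The nilradical $\mf r$ kills each $L_j\subseteq\w L_j$, and it is orthogonal to $\w\mu$. Therefore $\Psi^{\w\mu}_u(S)$ acts on $R$ as $\Psi^{\w\mu}_u(\hc(S))$, and $\mf t_{<0}$ acts by scalar rational functions of $u$. The same holds on $R'$ with $\hc'$. Lemma \ref{lem-hc} now gives $B^\circ\subseteq B\cap B'$, and Lemma \ref{lem-gen} gives (i)--(iii).
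\end{proof}

\section{Gaudin algebras on modules over $\g'$}\label{even}

In this section we write $\mf k=\g'$, and $\h$, $\mf n$, $\mf n_-$, $\mf b_-$, $\rho$ refer to $\mf k$. Let $r$ be its rank and $f$ the sum of its negative simple root vectors. In a module with top weight $\La$, the \emph{depth} of a vector of weight $\La-\gamma$ is the height $\hgt\gamma$. Let $\cA_f\subseteq U(\mf k)$ be the Gaudin algebra for $\chi=f$, $\ell=1$ and $z_1=0$. For dominant integral $\La$, the next theorem is due to Feigin, Frenkel and Rybnikov \cite{FFRy}.

\begin{thm}\label{thm-f}
If the datum is tame, then the highest weight vector of $L'$ generates $L'$ over $\cA_f$.
\end{thm}

\begin{proof}
Let $\mf m$ be the Levi subalgebra with simple roots $I(\La)$. Let $M$ be the parabolic Verma module induced from the finite-dimensional $\mf m$-module of highest weight $\La$, with highest weight vector $v$. Since $L'$ is a quotient of $M$, it suffices to show that $M=\cA_fv$.

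Let $\bM$ be the module at the critical level induced from the $\mf k[t]$-module $M$, on which $t\mf k[t]$ acts by zero. Let $Z$ be the algebra generated by the Fourier coefficients of the fields of $\mf z(\mf k)$. It acts on $\bM$ and commutes with the affine algebra. Let $\chi$ be the character $x[-s]\mapsto\delta_{s,1}\tr(fx)$ of $\mf k_{<0}$.

\smallskip
\emph{Step 1: Drinfeld--Sokolov reduction.}
Let $C=\bM\otimes\bigwedge$ be the Drinfeld--Sokolov complex, with differential $\delta=\delta_{\rm st}+\delta_\chi$. The operator $\delta_{\rm st}$ preserves depth and energy (the degree in $t^{-1}$), while $\delta_\chi$ raises depth by one and lowers energy by one. We grade $C$ by the sum of depth and energy.

We recall the standard decomposition of $C$ from \cite[Section 15.2]{FBZ} and \cite[Section 4]{FG}. It rests on the commutation relations of $\delta$ with the currents and ghosts, which do not depend on $M$. Let $C_-$ be generated from $M\otimes|0\rangle$ by the ghost-corrected currents $\widehat x[s]$ ($x\in\mf b_-$, $s<0$) and the ghosts $\psi^*_\beta[s]$ ($\beta>0$, $s\le0$). Then $C_-$ is a subcomplex with finite-dimensional graded pieces, and $C\cong C_+\otimes C_-$ for a complex $C_+$ with cohomology $\C$. With respect to $\delta_\chi$ alone, $C_-$ is the tensor product of $M$ and the corresponding complex for the vacuum module. The latter has cohomology only in degree zero, with character
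$$\prod_{\beta>0}(1-q^{\hgt\beta})\prod_{s\ge1}(1-q^s)^{-r}.$$

Two consequences follow by filtering by depth. First, the character of $H=H^0(C)$ is the product of this series and the character of $M$. By the principal specialization of the Weyl character formula for $\mf m$, it equals
\begin{equation}\label{eq-char}
\prod_{\beta}\big(1-q^{\langle\La+\rho,\beta^\vee\rangle}\big)\prod_{s\ge1}(1-q^s)^{-r},
\end{equation}
where $\beta$ runs over the positive roots of $\mf m$. Second, each $y\in M$ of depth $p$ extends to a cocycle $y+y_1+\cdots+y_p$, with $y_i\in C_-$ of energy $i$. Indeed, the equations $\delta_\chi y_{i+1}=-\delta_{\rm st}y_i$, with $y_0=y$, can be solved successively.

For $c\in C^0$, let $\pi(c)\in\bM$ be the coefficient of the ghost vacuum. The formula for $\delta$ shows that $\pi$ sends coboundaries into $(\mf n_{<0}-\chi)\bM$. So $\pi$ induces a $Z$-linear map
$${\rm ev}:H\longrightarrow\bM/(\mf k_{<0}-\chi)\bM\cong M.$$
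We have $\pi(y_i)\in(\mf b_-)_{<0}\bM$ for $i\geq1$, and $\chi$ vanishes on $(\mf b_-)_{<0}$. Thus ${\rm ev}$ sends the above cocycle to $y$, and ${\rm ev}$ is surjective.

On the quotient $M$, the field of $S\in\mf z(\mf k)$ acts, up to sign, as $\Psi^f_u$ of the antipode of $S$, as one sees by expanding the normally ordered product. So $Z$ acts through $\cA_f$. It remains to prove that $H=Z[v]$.

\smallskip
\emph{Step 2: a lower bound for $Z[v]$.}
For $b\in Z$, define $\theta(b)\in U(\h_{<0})$ by
$$bv\equiv\theta(b)v\pmod{\mf n_{<0}\bM}.$$
Write $\bM=U(\mf n_{<0})\otimes U((\mf b_-)_{<0})M$. Modulo $(\mf n_{<0}-\chi)\bM$, the vector $bv$ equals $\theta(b)v$ plus vectors of $U((\mf b_-)_{<0})M$ of lower weight. Hence $b[v]=0$ implies $\theta(b)=0$. It therefore suffices to show that $\theta(Z)$ has character \eqref{eq-char}.

Let $\mf k^\vee$ be the Langlands dual algebra, with Borel subalgebra $\mf b^\vee=\h^*\oplus\mf n^\vee$ and principal nilpotent element $p_{-1}$. Put $x=-\La-\rho$. Let $\Op_{\mf k}$ be the quotient of the space of connections
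$$\partial_t+t^{-1}\big(p_{-1}+x+t\,b(t)\big),\qquad b(t)\in\mf b^\vee[[t]],$$
by the free action of $\exp(t\,\mf n^\vee[[t]])$. This is the affine space of opers with a regular singularity of residue $x$. Rescaling $t$ gives its coordinate ring a positive grading.

By the Feigin--Frenkel theorem \cite[Chapter 8]{Fr}, $\theta$ is the pull-back under the Miura transformation. That is, $\theta(Z)$ is the algebra $\mathcal P_{\mf k}$ of restrictions of functions on $\Op_{\mf k}$ to the connections with $b(t)\in\h^*[[t]]$.

Define $\Op_{\mf m}$ and $\mathcal P_{\mf m}$ in the same way, using $p^{\mf m}_{-1}$. The weight $\La$ is dominant integral for $\mf m$. In this situation Frenkel and Gaitsgory \cite[Sections 2 and 5]{FG} show that the Miura transformation is a principal bundle over the space of monodromy-free opers, and that the coordinate ring of this space has character \eqref{eq-char}. So $\mathcal P_{\mf m}$ has character \eqref{eq-char}.

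\smallskip
\emph{Step 3: $\mathcal P_{\mf k}=\mathcal P_{\mf m}$.}
The element $p_{-1}-p^{\mf m}_{-1}$ commutes with $\mf n^\vee_{\mf m}$. Adding it to a connection defines a graded map $\Op_{\mf m}\to\Op_{\mf k}$ compatible with the Miura transformations. In degree $s\ge1$, its differential at $b=0$ is the natural map
$$\mf b^\vee_{\mf m}\big/\big(\ad(p^{\mf m}_{-1}+x)+s\big)\mf n^\vee_{\mf m}\longrightarrow\mf b^\vee\big/\big(\ad(p_{-1}+x)+s\big)\mf n^\vee .$$
Suppose that $y\in\mf n^\vee$ and $(\ad(p_{-1}+x)+s)y\in\mf b_{\mf m}^\vee$. Among the components of $y$ outside $\mf m^\vee$, one of maximal height is killed by $\ad x+s$. By tameness, $\ad x$ has no integral eigenvalue on the root spaces outside $\mf m^\vee$. So $y\in\mf n_{\mf m}^\vee$, and the differential is injective. By the graded Nakayama lemma, every function on $\Op_{\mf m}$ is pulled back from $\Op_{\mf k}$. Hence $\mathcal P_{\mf k}=\mathcal P_{\mf m}$.
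\end{proof}

We now pass from $f$ to a semisimple twist. For finite-dimensional modules the next result is contained in \cite{Ry20,HKRW}, and our proof adapts the argument of \cite{Ry20}.

\begin{prop}\label{prop-cyc}
Suppose that all $\ell$ data are tame and that one of the following holds.
\begin{enumerate}[\normalfont(i)]
\item $R'$ is a sum of finite-dimensional $\mf k^{\mu'}$-modules.
\item $\mu'=0$, and $\langle\nu'+\rho,\beta^\vee\rangle$ is not a negative integer for any positive root $\beta$.
\end{enumerate}
Then $E'$ is a cyclic $B'$-module.
\end{prop}

\begin{proof}
We write $\mu,\nu$ for $\mu',\nu'$. Let $Q_+$ be the monoid generated by the positive roots of $\mf k^\mu$.

\smallskip
\emph{Step 1: $R'$ is cyclic over $\cA^{\mu+f}(\z)$.}
Let $S\in\mf z(\mf k)$ have degree $p$. For one point we have $\Psi_u^f(S)=\sum_qS_{(q)}u^{q-p}$, where $S_{(q)}$ raises depth by $q$. The $S_{(q)}$ generate $\cA_f$.

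Now expand $\Psi^{\mu+f}_u(S)$. A term in which $q$ factors are paired with $f$ raises depth by $q$ and has a pole of order at most $p-q$ at $z_j$. Equality requires all other factors to act on $L'_j$. So the coefficient of $(u-z_j)^{q-p}$ is $S_{(q)}^{(j)}$ plus terms raising depth by less than $q$. By Theorem \ref{thm-f} and induction on depth, the product of the highest weight vectors generates $R'$.

\smallskip
\emph{Step 2: a cyclic quotient.}
No element of $\cA^{\mu+f}(\z)$ lowers depth. So this algebra, and the group $\exp\mf n_-$, act on the quotient of $R'$ by the vectors of depth greater than that of $\nu$. By induction on height, $\mu+f$ is conjugate under $\exp\mf n_-$ to $\mu+y$ for some $y\in\mf n_-\cap\mf k^\mu$. The quotient is therefore cyclic over $\cA^{\mu+y}(\z)$.

The operator $\Psi^{\mu+y}_u(S)$ equals $\Psi^\mu_u(S)$ plus terms lowering weights by nonzero elements of $Q_+$. Hence
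$$\overline R=\bigoplus_{\eta\in\nu+Q_+}R'_\eta$$
is a further quotient, and so is cyclic. It contains $R'_\nu$ as a submodule, on which $\cA^{\mu+y}(\z)$ acts through $\cA^\mu(\z)$.

\smallskip
\emph{Step 3: a separating element.}
We claim that $\cA^\mu(\z)$ contains a central element $K$ of the diagonal $U(\mf k^\mu)$ with the following property. Its value $c$ at the highest weight $\nu$ differs from its value at every highest weight $\eta\in\nu+Q_+$, $\eta\ne\nu$, of a $\mf k^\mu$-composition factor of $R'$.

In case (ii), $\cA^0(\z)$ contains the center of the diagonal $U(\mf k)$, given by the leading coefficients at $u=\infty$. The weight $\nu$ is maximal in its linkage class, and only finitely many $\eta$ occur. So $K$ exists.

In case (i), choose a polynomial $\varphi$, even in types $\mf{b,c,d}$, such that
$$\varphi(t)\equiv\tfrac12(t-\mu_a)^2\pmod{(t-\mu_a)^3}$$
at each eigenvalue $\mu_a$ of $\mu$ on $V'$. If $x_\mu$ is the projection of $x$ to $\mf k^\mu$, then
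$$\tr\varphi(\mu+x)=\tfrac12\tr(x_\mu^2)+O(x^3).$$
By (F1), some $S\in\mf z(\mf k)$ is the symmetrization of $\tr\varphi(x[-1])$ plus monomials that contain a factor $x[-s]$ with $s\ge2$.

Let $K$ be the coefficient of $u^{-2}$ in $\Psi^\mu_u(S)$ at infinity. It is a nonzero multiple of the diagonal Casimir element of $\mf k^\mu$, plus a diagonal element of $\mf k$. The latter commutes with $\mf k^\mu$, so it is central in $\mf k^\mu$ and constant on $\nu+Q_+$. Since $\nu$ and $\eta$ are dominant for $\mf k^\mu$, the Casimir element is strictly larger at $\eta$ than at $\nu$. This proves the claim.

\smallskip
\emph{Step 4: conclusion.}
The generalized $c$-eigenspace of $K$ in $R'$ is a $\mf k^\mu$-submodule. By Step 3, its only weight in $\nu+Q_+$ is $\nu$. Thus $K-c$ is invertible on $R'_\eta$ for $\eta\in\nu+Q_+$, $\eta\neq\nu$, and its generalized kernel on $R'_\nu$ is $E'$.

By Step 2, some $\widehat K\in\cA^{\mu+y}(\z)$ equals $K$ plus terms lowering weights. The generalized $c$-eigenspace of $\widehat K$ on $\overline R$ is then exactly $E'$. So $E'$ is a direct summand of the cyclic module $\overline R$, and is cyclic.
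\end{proof}

\section{Gaudin algebras on unitarizable modules}\label{final}

We keep the notation of Section \ref{transfer}. Let $\La_j$ be the highest weight of $L'_j$, and let $\rho$ be the half sum of the positive roots of $\g'$. In type $\mf d$, let $\rho_0$ be the corresponding weight of $\mf{so}(\ker\mu')$.

\begin{defn}\label{def-sa}
We are in the \emph{self-associate case} if $\g$ has type $\mf d$, every $\La_j+\rho$ has a zero coordinate, and $\nu'|_{\mf{so}(\ker\mu')}+\rho_0$ has a zero coordinate. In particular, $\ker\mu\ne0$.
\end{defn}

For example, let the data be integral, with $V_0=0$ and $\mu=0$, and let $\kappa$ be the partition attached to $\nu$. The condition then says that $(\la_j)_1=d_j$ for all $j$ and $\kappa_1=\sum_jd_j$.

\begin{thm}\label{main}
Let $L_1,\dots,L_\ell$ be unitarizable and tame. Assume one of the following.
\begin{enumerate}[\normalfont(a)]
\item All $L_j$ are integral.
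\item No two of $V_-$, $V_0$, $V_+$ share an eigenvalue of $\mu$.
\item $\mu=0$, and $\langle\nu'+\rho,\beta^\vee\rangle$ is not a negative integer for any positive root $\beta$ of $\g'$.
\end{enumerate}
Outside the self-associate case, the following hold.
\begin{enumerate}[\normalfont(i)]
\item For all distinct $z_1,\dots,z_\ell$, the $\cA^\mu(\z)$-module $E=R^{\rm sing}_\nu$ is cyclic. The image $B$ is a Frobenius algebra and a maximal commutative subalgebra of $\End E$.
\item If $\z$ and $\mu$ are real, then $B$ is diagonalizable with simple spectrum.
\end{enumerate}
In the self-associate case, for real $\z$ and $\mu$, the algebra $B$ is diagonalizable and its joint eigenspaces have dimension at most two.
\end{thm}

\begin{proof}
In case (a), $R'$ is finite-dimensional. In case (b), $(\g')^{\mu'}\subseteq\mf l'$. So Proposition \ref{prop-cyc} applies in all three cases, and $E=E'$ is cyclic over $B'$.

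We show that $B^\circ=B'$ outside the self-associate case. By Proposition \ref{prop-transfer}, we may assume that the type is $\mf d$. The Pfaffian of $\mf{so}(2e)$ is central in the enveloping algebra. On a highest weight vector of weight $\La$ it acts by a nonzero multiple of the product of the coordinates of $\La+\rho$ \cite{Mo}. Hence
$$P(u)=c_j(u-z_j)^{-e}+\cdots\qquad\text{at }u=z_j,$$
where $c_j$ is a scalar that vanishes only if $\La_j+\rho$ has a zero coordinate.

To expand $P(u)$ at infinity, let $\dim\ker\mu'=2e_0$. Write the Pfaffian as a sum over perfect matchings of an orthonormal basis adapted to $V'=\ker\mu'\oplus{\rm im}\,\mu'$. Every factor involving a basis vector of $\ker\mu'$ is $O(u^{-1})$. So the leading terms come from the matchings that pair these vectors among themselves. This gives
$$P(u)=c_\infty u^{-e_0}+\cdots,$$
where $c_\infty$ is a nonzero constant times the diagonal Pfaffian of $\mf{so}(\ker\mu')$, read as $1$ if $e_0=0$. On $E'$ it is a scalar, and it vanishes only if $\nu'|_{\mf{so}(\ker\mu')}+\rho_0$ has a zero coordinate.

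Outside the self-associate case, one of these Laurent expansions thus has a nonzero scalar as its leading coefficient. That expansion is obtained from $P(u)^2\in B^\circ\otimes\C(u)$ by the binomial series. So all its coefficients lie in $B^\circ$, and $B^\circ=B'$.

Since $B^\circ\subseteq B$, the module $E$ is cyclic over $B$. A commutative algebra acting cyclically is its own commutant, so $B$ is maximal commutative.

For the Frobenius property we argue as in \cite{Lu}. The Hermitian form of $R$ is real on the real form generated by the highest weight vectors, and $E$ is defined over $\R$. The bilinear extension of this real form is therefore non-degenerate on $E$. The adjoint of $\Psi^\mu_u(S)$ with respect to it is $\Psi^\mu_u(\tau S)$, and $\tau S\in\mf z(\g)$. Thus $E^*$ is the twist of $E$ by an automorphism of $B$, and so it is cyclic. As $E\cong B$, we get $B^*\cong B$. This proves (i).

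Let $\z$ and $\mu$ be real. The Hermitian adjoint of $\Psi^\mu_u(S)$ is $\Psi^\mu_{\bar u}(\omega S)$. So $B$ is a commutative algebra closed under adjoints, and is diagonalizable. A cyclic diagonalizable action has simple spectrum, which proves (ii).

Finally, consider the self-associate case with real parameters. The form on $E'$ is definite by Proposition \ref{prop-transfer}. So the same argument shows that $B'$ is diagonalizable with simple spectrum. If two of its characters agree on $B^\circ$, then their values on $P(u)$ are rational functions with equal squares, so they agree up to sign. Hence at most two characters of $B'$ have a given restriction to $B^\circ$. Since $B^\circ\subseteq B$, the bound follows.
\end{proof}

\begin{rem}
\begin{enumerate}[(i)]
\item Simple spectrum is a Zariski open condition, and real points are dense. So outside the self-associate case, the spectrum is simple for generic $\z$ when $\mu$ is real, for instance when $\mu=0$. It is also simple for generic $(\mu,\z)$.
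\item Condition (c) holds for every $\nu$ if $\langle\sum_j\La_j,\beta^\vee\rangle\notin\Z$ for all roots $\beta$ of $\mf u'$, because $\nu'$ is dominant for $\mf l'$.
\item The Gaudin algebra of \cite{CL2,CCL} is the subalgebra generated by the Berezinian. It acts cyclically on the spaces studied there, so on those spaces it has the same image as ours.
\end{enumerate}
\end{rem}

\begin{cor}\label{cor-reg}
Let $T$ be odd, and let $L_1,\dots,L_\ell$ be unitarizable irreducible highest weight modules, none of which is in the list of Proposition \ref{prop-unit}. Let $\mu$ be regular, and invertible in types $\mf c$ and $\mf d$. Then $(*)$ holds on every weight space of $R$.

In particular, $(*)$ holds for all regular $\mu$ and all unitarizable highest weight modules of $\mf u(p,q)$, $\mf u(m|n)$, $\mf{sp}(2n,\R)$ and $\osp(1|2n;\R)$.
\end{cor}

\begin{proof}
The modules are tame, condition (b) holds, and we are not in the self-associate case. For the four families named, the list of Proposition \ref{prop-unit} is empty. A regular element of $\mf{sp}(2n)$ is invertible.
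\end{proof}

\begin{cor}\label{cor-sp}
Let $\g=\mf{sp}(2n)$ and $\mu=0$, and let $L_1,\dots,L_\ell$ be arbitrary unitarizable highest weight modules, with data as in Proposition \ref{prop-unit}. Then $(*)$ holds, unless all $L_j$ are integral, $(\la_j)_1=d_j$ for all $j$, and $\kappa_1=\sum_jd_j$.
\end{cor}

\begin{proof}
If all $L_j$ are integral, condition (a) holds. Otherwise some $2d_j$ is not an integer, so we are not in the self-associate case. It remains to check (c), which is clear if $2d\notin\Z$.

If $2d\in\Z$, then at least two of the $L_j$ are not integral. Proposition \ref{prop-unit} gives $2d>2n-2$, that is, $2d\ge2n-1$. Since $\kappa_1\le n$, the bridge $\alpha$ satisfies
$$\langle\nu'+\rho,\alpha^\vee\rangle=2d-\kappa_1-\kappa_2+1\ge0.$$
The other simple coroots are positive on $\nu'+\rho$. So (c) holds.
\end{proof}

We now show that the bound in the self-associate case is attained. Weights of $\mf{sp}(2n)$ are written in the standard coordinates.

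\begin{thm}\label{counter}
Let $\g=\mf{sp}(2n)$ with $n\ge2$. Let $L$ be the unitarizable module of highest weight $(-1,\dots,-1,-2)$, and let $\nu=(-2,\dots,-2,-3,-5)$. Then $E=(L\otimes L)^{\rm sing}_\nu$ has dimension two, and $\cA^0(z_1,z_2)$ acts on it by scalars for all $z_1\ne z_2$.
\end{thm}

\begin{proof}
Here $V_0=0$ and $T$ is odd of dimension $n$. The module $L$ has $\la=(1)$ and $d=1$, and it is unitarizable by \cite[Section 3]{CL1}. The weight $\nu$ corresponds to $\kappa=(2,1,1)$.

Take $\dim T'=3$. Then $\g'=\mf{so}(6)\cong\mf{sl}(4)$, and $\La=\nu'=(1,1,0)$ is the highest root. So $E=E'$ is the multiplicity space of $\g'$ in $\g'\otimes\g'$, which has dimension two. The Gaudin algebra is unchanged by affine transformations of $(z_1,z_2)$, so we may take the points real.

We claim that $P(u)\ne0$. Under $\mf{so}(6)\cong\mf{sl}(4)$, the Pfaffian becomes a multiple of the symmetrized $\tr x^3$. So $P(u)$ is a combination of the linearly independent functions $(u-z_1)^{-i}(u-z_2)^{i-3}$, $0\le i\le3$. The coefficient for $i=2$ is a nonzero multiple of
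$$X=\sum_{i,j}X_{ij}\otimes\ad E_{ji},\qquad X_{ij}=\tfrac12\sum_k\big(\ad E_{ik}\ad E_{kj}+\ad E_{kj}\ad E_{ik}\big).$$
For $y\in\mf{sl}(4)$, direct multiplication gives
$$X_{ij}y=2(E_{ij}y+yE_{ij})+\delta_{ij}y-y_{ji}I.$$
Let $\beta:\g'\otimes\g'\to\g'$ be the bracket. Using $\sum_{i,j}E_{ij}AE_{ji}=\tr(A)I$, we find
$$\beta X(y\otimes y')=8(yy'+y'y)-4\tr(yy')I.$$
This is not identically zero. Since $\beta$ and $X$ commute with $\g'$, the operator $X$ is nonzero on the isotypic component of $\g'$, hence on $E'$. This proves the claim.

The algebra $B'$ is diagonalizable on $E'$, so it has an eigenvector $y$ on which $P(u)$ takes a value $p(u)\ne0$. The automorphism $\sigma$ acts on $\g'\otimes\g'$, preserves $E'$ and anticommutes with $P(u)$. Thus $P(u)$ takes the value $-p(u)$ on $\sigma y$, and $y,\sigma y$ form a basis of $E'$.

By Proposition \ref{prop-transfer}(ii), $B^\circ$ commutes with $\sigma$. It therefore has the same eigenvalues on $y$ and $\sigma y$, and so acts by scalars. Finally, $B=B^\circ$ by Proposition \ref{prop-transfer}(iii).
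\end{proof}

\begin{rem}\label{rem-open}
For $\mf{so}(2n)$, Theorem \ref{main} proves the conjecture of \cite{CL3} for integral modules and every regular $\mu$. For regular invertible $\mu$, it also allows any number of factors with $2d\notin\Z$. Three situations remain open:
\begin{itemize}
\item a factor with $d\in\frac12+\Z$;
\item a factor as in Proposition \ref{prop-unit}(iii);
\item a non-integral factor together with a regular $\mu$ that is not invertible.
\end{itemize}
In the first two, and for the other weights listed in Proposition \ref{prop-unit}, Step 3 in the proof of Theorem \ref{thm-f} is not available.

For $\osp(2m|2n)$ with $m\ge1$, Liu, Molev and Zhang \cite{LMZ} have constructed a Segal--Sugawara vector of Pfaffian type. We have not used it. It would be interesting to know when it separates the two-dimensional eigenspaces of $B^\circ$ in the self-associate case.
\end{rem}

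\end{document}
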